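\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rmk}[defn]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Integrable and Non-Integrable Singular Solutions\\
of EPDiff Equations on Surfaces with Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rotationally symmetric singular solutions of EPDiff, called Puckons on the
sphere and circular peakons in the plane, obey canonical equations determined by
a Green's function. Holm, Munn and Stechmann asked whether some Green's function
makes the motion of $N>1$ rotating Puckons integrable. We show that the answer
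is yes, and we find all such Green's functions among those of second-order
operators with analytic coefficients and separated boundary conditions. They
form two explicit families, for which we give $N$ commuting quadratic integrals
for every $N$ and all angular momenta. For every other Green's function in the
class, every $N\ge4$ and almost all angular momenta, there is no complete set of
integrals polynomial in the momenta, of any degree. For the $H^1$ norm on the
unit sphere and on the plane this holds for every $N\ge2$. For the peakons of
the modified two-component Camassa-Holm system it holds exactly when $N\ge3$.
The obstruction comes from the adiabatic invariant of two nearby, rapidly
counter-rotating Puckons.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation and Problem Statement}
A sudden disturbance at one point of a thin planetary ocean sends out circular
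fronts. If the disturbance also stirs the water, then each front spins about the
common axis, and its angular momentum keeps it away from the poles. The fronts
then meet again and again. One would like to know whether their encounters have
the order of a soliton system.

Holm, Munn and Stechmann \cite{HMS} modelled such fronts by singular solutions
of the EPDiff equation, which they named Puckons, and reduced their motion to a
finite-dimensional Hamiltonian system. They left open whether any choice of
Green's function makes this system integrable for $N>1$ rotating Puckons. Holm,
Putkaradze and Stechmann \cite{HPS} had posed the same question in the plane.
It is the subject of this paper.

\subsection{Review of Rotating Puckons and Integrable Peakons}
Consider a surface with metric $\dd r^2+\psi(r)^2\dd\theta^2$. Let $N$ circles
$r=R_i$ carry radial momenta $P_i$ and angular momenta $M_i$. The $M_i$ are
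conserved, and the $(R_i,P_i)$ evolve canonically with Hamiltonian \cite{HMS}
\begin{equation}\label{HG}
H=\frac12\sum_{i,j=1}^N G(R_i,R_j)
\Big(P_iP_j+\frac{M_iM_j}{\psi(R_i)\psi(R_j)}\Big),
\end{equation}
where $G$ is the radial Green's function of the inertia operator. The canonical
form reflects the momentum map of Holm and Marsden \cite{HM}. We use the word
Puckon for these solutions on any surface.

Much is known without rotation. The Camassa-Holm peakons are integrable
\cite{CH}, as is the larger family of Calogero and Fran\c{c}oise \cite{CF}.
Lenells \cite{Le} identified the Hunter-Saxton equation with geodesic flow on a
sphere, a picture extended to higher dimensions in \cite{KLMP}. Bauer, Preston
and Valletta \cite{BPV} solved the radial Hunter-Saxton equation explicitly.

With rotation, the closest work that we know is that of Holm, \'O N\'araigh and
Tronci \cite{HOT}. The singular solutions of their modified two-component
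Camassa-Holm system (MCH2), with equal length scales and unit gravity, obey
(\ref{HG}) with $\psi=1$ and $G=\frac12e^{-|r-r'|}$. They reduced the case
$N=2$ to a quadrature, and remarked that MCH2 may fail to be integrable.

\subsection{Aim of the paper}
Introduce the Mercator coordinate $x=\int\dd r/\psi$, which ranges over an open
interval, and the conjugate momenta $p_i=\psi(R_i)P_i$. Then (\ref{HG}) becomes
\begin{equation}\label{H}
H=\frac12\sum_{i,j=1}^N\Gamma(x_i,x_j)(p_ip_j+M_iM_j),\qquad
\Gamma(x_i,x_j)=\frac{G(R_i,R_j)}{\psi(R_i)\psi(R_j)} .
\end{equation}
The surface has dropped out, so the questions of \cite{HMS} and \cite{HPS}
concern one family of Hamiltonians. Write $x_<=\min(x,y)$ and $x_>=\max(x,y)$.

\begin{defn}[Admissible Green's function]
We call $\Gamma$ admissible if $\Gamma(x,y)=a(x_<)c(x_>)$, where $a$ and $c$ are
positive real-analytic functions and $W=a'c-ac'>0$.
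\end{defn}

This is the form taken by the Green's function of a positive Sturm-Liouville
operator with analytic coefficients and separated boundary conditions.

\begin{defn}[Integrability]
For given $M\in\R^N$, the $N$-Puckon system is called integrable if it has $N$
commuting first integrals which are polynomial in $p$, have smooth coefficients
on the chamber $x_1<\dots<x_N$, and are independent at some point.
\end{defn}

No bound is placed on the degrees, and nothing is assumed about the dependence
on $M$ or the behaviour at collisions. This is the sense in which the
Camassa-Holm peakons are integrable; see also \cite[\S5.3]{BKM}.

\begin{thm}[Classification of integrable rotating Puckons]\label{main}
Let $\Gamma$ be admissible, and consider the following two types.
\begin{itemize}
\item[\rm(I)] Both $a$ and $c$ are affine functions of $x$.
\item[\rm(II)] One of $a,c$ is constant, and the other is $C_0+C_1e^{\nu x}$
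with $C_1\nu\ne0$.
\end{itemize}
If $\Gamma$ is of type {\rm I} or {\rm II}, then the $N$-Puckon system is
integrable for every $N$ and every $M$, with integrals of degree two. Otherwise,
for every $N\ge4$, it is non-integrable for almost every $M$.
\end{thm}

The proof of non-integrability borrows three ideas. Ziglin \cite{Zi} and
Morales-Ruiz and Ramis \cite{MR} showed that a complete set of integrals forces
the Galois symmetries of a solution to commute. Integrals are invariant under
the torus action of a normal form; see Zung \cite{Zu}. In finite-gap theory,
integrability constrains an expansion in a large parameter \cite{GD}. Here the
large parameter is an angular momentum, and the argument is local in $x$. It
therefore applies when $a$ and $c$ are unknown functions.

\subsection{Plan of the paper}
Section \ref{S2} records the Green's functions of the $H^1$ norm. Section
\ref{S3} constructs the integrals for types I and II. Section \ref{S4} derives
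necessary conditions for integrability by splitting one Puckon into two. Section
\ref{S5} applies the simplest of these to the sphere and the plane. Section
\ref{S6} treats all admissible Green's functions and completes the proof of
Theorem \ref{main}.

\section{The Puckon Equations in Mercator Coordinates}\label{S2}
An admissible $\Gamma$ is a Green's function of
\[
L=-\partial_xW^{-1}\partial_x+q,\qquad q=(a'/W)'/a=(c'/W)'/c .
\]
We may write $\Gamma(x,y)=c(x)c(y)\min\{(a/c)(x),(a/c)(y)\}$, and $a/c$ is
positive and increasing. Hence the matrix $\Gamma(x_i,x_j)$ is positive definite
at distinct points. Reflection of $x$ exchanges the roles of $a$ and $c$.
Reflections, translations and positive multiples of $\Gamma$ do not affect
integrability.

\paragraph{The $H^1$ norm.}
For $u=U(x)\partial_x$ or $u=U(x)\partial_\theta$, the energy
$\int(\alpha^{-2}|u|^2+|\nabla u|^2)\,\dd vol$ equals
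$2\pi\int\big(\alpha^{-2}\psi^4U^2+((\psi U)_x)^2+\psi_x^2U^2\big)\dd x$.
Integration by parts gives
\begin{equation}\label{H1}
W=\psi^{-2},\qquad q=\psi^4(\mathcal K+\alpha^{-2}),
\end{equation}
where $\mathcal K=-\psi^{-2}(\log\psi)_{xx}$ is the Gauss curvature.

On the unit sphere $x=\log\tan(\phi/2)$, with $\phi$ the colatitude. For
$\alpha=1$ the Green's function is the case $\beta=1$ of
\begin{equation}\label{sph}
\Gamma=\tfrac{\beta}{2}\cosh x\,\cosh y\;e^{-|x-y|/\beta},\qquad\beta>0 .
\end{equation}
The whole family (\ref{sph}) is used in the simulations of \cite{HMS}. In the
plane $x=\log r$, and in units with $\alpha=1$ one has \cite{HPS}
\begin{equation}\label{pl}
a=I_1(r)/r,\qquad c=K_1(r)/r .
\end{equation}

\paragraph{Gap coordinates.}
Put $x_0=0$ and, for $1\le k\le N$,
\[
g_k=x_k-x_{k-1},\quad w_k=\sum_{j\ge k}p_j,\quad
\mu_k=\sum_{j\ge k}M_j,\quad e_k=w_k^2+\mu_k^2 .
\]
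The pairs $(g_k,w_k)$ are canonical. If $c=1$, then
\begin{equation}\label{tel}
2H=a(x_1)e_1+\sum_{k=2}^N\big(a(x_k)-a(x_{k-1})\big)e_k .
\end{equation}

\section{Integrable Puckons}\label{S3}
\subsection{Exponential Green's Functions}
\begin{prop}[Type II is integrable]\label{PII}
Let $c=1$ and $a=C_0+C_1e^{\nu x}$. Define $Q_{N+1}=0$ and
\[
Q_k=(e^{\nu g_k}-1)e_k+e^{\nu g_k}Q_{k+1},\qquad k=N,\dots,2 .
\]
Then $H,Q_2,\dots,Q_N$ are independent and commute.
\end{prop}
\begin{pf}
By descending induction,
$\sum_{j\ge k}(e^{\nu x_j}-e^{\nu x_{j-1}})e_j=e^{\nu x_{k-1}}Q_k$. So
(\ref{tel}) gives $2H=a(g_1)e_1+C_1e^{\nu g_1}Q_2$. The function $Q_k$ involves
only the pairs $(g_j,w_j)$ with $j\ge k$. The functions $H,Q_2,\dots,Q_{k-1}$
depend on these pairs only through $Q_k$, and therefore commute with it. The
Jacobian with respect to $w$ is triangular, and its diagonal is non-zero when
all $w_k\ne0$.
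\end{pf}

\begin{rmk}[Answers on the sphere and in the plane]\rm
On the whole sphere, the positive definite Green's function
\[
G(\phi,\phi')=\sin\phi\,\sin\phi'\,\tan^2\big(\tfrac12\min(\phi,\phi')\big)
\]
has $\Gamma=e^{2x_<}$. It answers the question of \cite{HMS} affirmatively,
although it is invariant only under rotations about the axis. In the plane,
$G=r_</(2r_>)$ has $\Gamma=\frac12e^{-2x_>}$ and answers the question of
\cite{HPS}. This is the Green's function of the Euclidean-invariant norm
$\int|\nabla u|^2$.
\end{rmk}

\subsection{Affine Green's Functions}
After a reflection, a translation and a scaling, a Green's function of type I is
$\Gamma=x_<-\kappa xy$ with $\kappa\in\R$. Thus
\begin{equation}\label{HI}
2H=\sum_kg_ke_k-\kappa\Big(\sum_kg_kw_k\Big)^2-\kappa\Big(\sum_kg_k\mu_k\Big)^2 .
\end{equation}
For $\kappa>0$, the substitution $g_k=\zeta_k^2$ turns this into motion on a
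sphere in a quartic potential. That potential belongs to the known separable
hierarchy of the Neumann system \cite{Wo,KBM}. We give a direct proof which
covers all $\kappa$ and all $M$.

\begin{prop}[Type I is integrable]\label{PI}
For every $\kappa$ and $M$, the Hamiltonian {\rm(\ref{HI})} has $N$ independent
commuting integrals of degree two.
\end{prop}
\begin{pf}
For $\kappa=0$ take the functions $g_ke_k$. For $\kappa\ne0$ put
$g_0=\kappa^{-1}-x_N$ and $w_0=\mu_0=0$. Write $w_{jk}=w_j-w_k$ and
$\mu_{jk}=\mu_j-\mu_k$. Then
\[
2H=\kappa\sum_{0\le j<k\le N}K_{jk},\qquad K_{jk}=g_jg_k(w_{jk}^2+\mu_{jk}^2).
\]
Only differences of the $w_j$ occur. We may therefore compute brackets with
$(g_0,w_0)$ as an independent canonical pair and restrict afterwards. For any
three distinct indices, labelled $1,2,3$,
\[
\{K_{12},K_{13}\}=2g_1g_2g_3
\big(w_{12}w_{23}w_{31}+\mu_{12}^2w_{13}-\mu_{13}^2w_{12}\big).
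\]
It follows that
\begin{equation}\label{cyc}
\sum_{\rm cyclic}\mu_{23}\{K_{12},K_{13}\}=0 .
\end{equation}
Indeed, the cubic terms cancel because $\mu_{12}+\mu_{23}+\mu_{31}=0$. The
coefficient of $w_1$ in the linear terms is proportional to
$\mu_{23}(\mu_{12}+\mu_{13})(\mu_{32}+\mu_{23})=0$, and likewise for $w_2,w_3$.

Let $\Delta(z)=\sum_{j<k}K_{jk}/((z-\mu_j)(z-\mu_k))$. The contribution of each
triple of indices to $\{\Delta(z),\Delta(z')\}$ is a multiple of the sum
(\ref{cyc}), so this bracket vanishes. If the $\mu_j$ are distinct, the residues
\[
F_j=\sum_{k\ne j}K_{jk}/\mu_{jk}
\]
therefore commute, and $2H=\kappa\sum_j\mu_jF_j$. At $g_1=\dots=g_N=0$ the
matrix $(\partial F_j/\partial g_k)_{j,k\ge1}$ is diagonal, with entries
$e_j/(\kappa\mu_j)$. So the polynomials $F_1,\dots,F_N$ are independent.

If some $\mu_j$ coincide, group the indices into classes of equal $\mu_j$, and
call the smallest index of a class its leader. Replace $\mu_j$ by
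$\mu_j+j\epsilon$ and let $\epsilon\to0$. For each non-leader $j$ keep
$\lim\epsilon F_j=\sum_kK_{jk}/(j-k)$, summed over the other members of its
class. For each leader other than $0$ keep the limit of the sum of the $F_j$
over its class, in which the singular terms cancel. These $N$ limits commute
with each other and with $H$.

Evaluate their Jacobian in $g$ where the gaps of the non-leaders vanish and
those of the leaders other than $0$ are small and non-zero. The row of a
non-leader $j$ with leader $l$ has only the diagonal entry $g_lw_{jl}^2/(j-l)$.
The block of the leaders is close to the diagonal matrix found above. Hence the
limits are independent.
\end{pf}

\begin{rmk}[Irrotational Puckons and head-on collisions]\label{irr}\rm
When $M=0$ we may change the coordinate freely. For the $H^1$ norm on the unit
sphere, the coordinate $z=\sin^2(\phi/2)$ turns $H$ into one half of (\ref{HI}),
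with $\kappa=1$ and $M=0$. So irrotational Puckons are integrable, and ``almost
every $M$'' in Theorem \ref{main} cannot be replaced by ``every $M$''.

As in \cite{Le,KLMP}, the point $(\zeta_0,\dots,\zeta_N)$ with $\zeta_k^2=g_k$
moves on a great circle. The velocity is affine in $z$ on each gap, with slope
$2\dot\zeta_k/\zeta_k=\frac12(w_k-\sum_jg_jw_j)$. On a great circle, the
coordinate with the least initial value of $\dot\zeta_k/\zeta_k$ vanishes first.
For $N=2$ and $P_1>0>P_2$ this is $\zeta_2$. The two Puckons therefore collide at
a finite time $t_*$, and the slope between them is asymptotic to $2/(t-t_*)$.
For this norm, that proves the vertical slope observed numerically in
\cite{HMS}.
\end{rmk}

\section{Splitting a Puckon}\label{S4}
Throughout this section we make the following hypothesis, for a given $N\ge2$.
\begin{quote}
$(\ast)_N$\quad The set of $M\in\R^N$ for which the $N$-Puckon system is
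integrable does not have measure zero.
\end{quote}
We regard the system as $n=N-1$ Puckons at $x_1<\dots<x_n$, of which the one at
$x=x_k$ has been split into a pair at $x$ and $x+g$. From now on $p_k$ and $M_k$
denote the totals for the pair, while $p_*$ and $M_*$ belong to the Puckon at
$x+g$. The pairs $(x_j,p_j)$ and $(g,p_*)$ are canonical.

\subsection{Polynomial Integrals at a Collision}
Write $H=T+V$, with $T$ quadratic in the momenta, and put $g=\zeta^2$. The
momentum conjugate to $\zeta$ is $2\zeta p_*$. In these variables $T$ and $V$ are
analytic across $\zeta=0$, where
\[
T=\tfrac12\sum_{i,j=1}^n\Gamma(x_i,x_j)p_ip_j+\tfrac18W(x)(2\zeta p_*)^2 .
\]
So $T$ defines an analytic Riemannian metric near the collision.

We use the classical fact that the Killing equation is of finite type
\cite{Wolf,GL}. Precisely, let $F$ be homogeneous of degree $d$ in the momenta.
Then each derivative of order $d+1$ of its coefficients is a linear combination,
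with analytic coefficients, of derivatives of order at most $d$ of the
coefficients of $F$ and of $\{F,T\}$. Integrating this linear system for the
$d$-jet of $F$ along rays has two consequences. The solutions of $\{F,T\}=0$ of
degree $d$ form a finite-dimensional space. Also, if $\{F,T\}$ extends
analytically from a convex open subset of a coordinate ball to the whole ball,
then so does $F$.

\begin{prop}[A complete family of integrals]\label{fam}
Under $(\ast)_N$ there are integrals $F_1,\dots,F_l$, polynomial in the momenta
and in $M$ jointly, with the following properties.
\begin{itemize}
\item[\rm(i)] Their coefficients are analytic in the chamber and extend
analytically across $\zeta=0$.
\item[\rm(ii)] Generically,
$2\,\mathrm{rank}(\dd F_i)-\mathrm{rank}(\{F_i,F_j\})=2N$, where $\dd$ acts on
the phase variables.
\end{itemize}
\end{prop}
\begin{pf}
Choose $d$ such that integrals of degree at most $d$ suffice for a set of $M$
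which is not null. The homogeneous parts of such an integral satisfy
$\{F^{(e)},T\}=-\{F^{(e+2)},V\}$. As $M$ varies, $V$ stays in a fixed
finite-dimensional space of functions with property (i). By descending induction
on $e$, so does $F^{(e)}$.

The integrals of degree at most $d$ thus form the kernel of a finite matrix whose
entries are polynomials in $M$. Take a basis of the kernel over $\R(M)$ and clear
denominators; this defines the $F_i$. For almost every $M$ they specialise to a
basis of the kernel, and the ranks in (ii) take their generic values on a dense
open set of phase space. The system is integrable in degree at most $d$ for one
such $M$. There the span $\mathcal S$ of the Hamiltonian vector fields of the
$F_i$ contains a Lagrangian subspace, so $\mathcal S^\perp\subset\mathcal S$.
This inclusion is equivalent to (ii).
\end{pf}

Since $\mathcal S^\perp\subset\mathcal S$ makes $\mathcal S^\perp$ isotropic,
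\emph{any two functions which commute with all the $F_i$ commute with each
other}. This is linear algebra, and (ii) is a condition on minors. The conclusion
therefore holds for formal power series as well.

\subsection{The Adiabatic Invariant of a Pair}
Everything is now polynomial in the momenta and in $M$, so we may substitute
\[
m_j=\mathrm iM_j,\quad b=\mathrm iM_*,\quad \xi_j=p_j-m_j,\quad
\omega=p_*-b,\quad v=2\zeta\omega .
\]
Then $H$ vanishes at $\xi=0$, $\omega=0$. On $\xi=0$, $\zeta=v=0$ its flow is the
first-order system
\begin{equation}\label{first}
\dot x_j=u_j:=u(x_j),\qquad u(y)=\sum_{i=1}^nm_i\Gamma(y,x_i).
\end{equation}
We call the $x_j$ particles and the $m_j$ their strengths. A dot will denote the
derivation $\sum_ju_j\partial_j$, where $\partial_j=\partial/\partial x_j$.

Give $\zeta$, $v$ and $\xi_j$ the \emph{degrees} $1$, $2$ and $3$, so that the
Poisson bracket lowers degree by $3$. Taylor expansion of (\ref{H}) gives
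$H=H_3+H_4+H_5+\cdots$, with
\begin{equation}\label{exp}
H_3=\sum_ju_j\xi_j+\lambda g\omega,\quad H_4=\tfrac12Wg\omega^2,\quad
H_5=bg\sum_j\gamma_j\xi_j+\tfrac12\varsigma g^2\omega .
\end{equation}
Here $W=W(x)$, and
\begin{align*}
s&=u'(x+0),&\lambda&=bW+s,\\
\gamma_j&=\partial_y\Gamma(x_j,y)\big|_{y=x+0},&
\varsigma&=u''(x+0)+b\,(W'+2a'c')(x).
\end{align*}

Let $\mathcal M$ be the fraction field of the polynomials in $m$ whose
coefficients are complex-valued analytic functions on a small ball in the chamber
of $(x_1,\dots,x_n)$. Put
\[
\mathbb K=\mathcal M(b)\subset\widehat{\mathbb K}=\mathcal M((1/b)),\qquad
\mathcal R=\widehat{\mathbb K}[[\zeta,v,\xi]] .
\]
By Proposition \ref{fam}, each $F_i$ is an element of $\mathcal R$ with
coefficients in $\mathbb K$.

Give $\zeta^iv^j\xi^{\mathbf a}$ the \emph{weight} $(i-j)/2$. This is its
eigenvalue under $\{\cdot,g\omega\}$. The operator $\mathcal A=\{\cdot,H_3\}$
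preserves degree and weight. On the terms of a given degree and of weight
$\mathsf w$ it has the form $b(\mathsf wW+\mathcal N)+\mathcal A_0$. Here
$\mathcal N=-W'g\omega\,\partial/\partial\xi_k$ is nilpotent, and $\mathcal A_0$
does not involve $b$. A Neumann series in $1/b$ shows that
\begin{equation}\label{inv}
\text{$\mathcal A$ is invertible on the terms of non-zero weight.}
\end{equation}
We may therefore remove the terms of non-zero weight from $H$, one degree at a
time, by Lie transformations with generators of degrees $4,5,\dots$. This gives a
Poisson automorphism $\Psi$ of $\mathcal R$ such that $\Psi H$ has weight zero.
The adiabatic invariant is
\[
I=\Psi^{-1}(g\omega)=g\omega+I_4+I_5+\cdots .
\]

\begin{prop}[The adiabatic invariant is algebraic in $b$]\label{alg}
Under $(\ast)_N$, every coefficient of $I$ is algebraic over $\mathbb K$.
\end{prop}
\begin{pf}
Each weight component of $\Psi F_i$ commutes with $\Psi H$, so its term of lowest
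degree is annihilated by $\mathcal A$. By (\ref{inv}), only the component of
weight zero can be non-zero. Thus $\{F_i,I\}=0$ for all $i$.

Suppose that some coefficient of $I$ is transcendental over $\mathbb K$. Then
there is a derivation $D$ of $\widehat{\mathbb K}$ which vanishes on $\mathbb K$
but not on that coefficient. It need not commute with the $\partial_j$, so we
expand in the positions too. The Taylor map $x_j\mapsto x_j+y_j$ embeds
$\mathcal R$ in $\mathcal R'=\widehat{\mathbb K}[[y,\zeta,v,\xi]]$. It is a
Poisson map for the $\widehat{\mathbb K}$-linear bracket with
$\{y_j,\xi_j\}=\{\zeta,v\}=1$. The same Lie series extend $\Psi$ to
$\mathcal R'$, with the $y_j$ of degree and weight zero.

Let $D$ act on the coefficients in $\mathcal R'$. It is a derivation of the
bracket, with $DF_i=0$ and $DI\ne0$. Hence $DI$, like $I$, commutes with all the
$F_i$. By Proposition \ref{fam}, $\{DI,I\}=0$.

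Now $\mathcal B=\{\cdot,I\}$ is conjugate by $\Psi$ to the weight operator, so
every series is a sum of eigenvectors of $\mathcal B$. Let $f$ be the image under
$\Psi^{-1}$ of one of the variables, so that $\mathcal Bf=\mathsf wf$ for some
$\mathsf w$. Applying $D$ gives
\[
\{f,DI\}=(\mathsf w-\mathcal B)Df .
\]
The left side lies in the eigenspace of $\mathsf w$, because $\mathcal B\,DI=0$.
The right side has no component in that eigenspace. So both vanish, and $DI$
commutes with all the transformed variables. It is therefore a constant. Since
$I$ has no constant term, $DI=0$, which is a contradiction.
\end{pf}

We need only the first two corrections to $g\omega$. There are no monomials of
weight zero in degrees $4$ and $5$. So (\ref{exp}), (\ref{inv}) and $\{I,H\}=0$
show that $I_4$ has weight $-1$, that $\{I_4,H_4\}=0$, and that $I_5$ has weight
$1$. Explicitly,
\[
I_4=\rho\,g\omega^2,\qquad I_5=g\sum_j\chi_j\xi_j+\varkappa\,g^2\omega,
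\]
where
\begin{align}
\dot\rho-\lambda\rho&=-\tfrac12W,\label{eA}\\
\dot\chi_j+\lambda\chi_j-\sum_i(\partial_iu_j)\chi_i&=b\gamma_j,\label{eB}\\
\dot\varkappa+\lambda\varkappa-\sum_j(\partial_j\lambda)\chi_j
&=\tfrac12\varsigma.\label{eC}
\end{align}
These linear equations are defined over $\mathbb K$ and have a unique solution
over $\widehat{\mathbb K}$. By Proposition \ref{alg} that solution lies in a
finite extension of $\mathbb K$. The trace of a finite extension commutes with
derivations, so the normalised trace of the solution is again a solution. By
uniqueness,
\begin{equation}\label{rat}
\text{$\rho$, $\chi_j$ and $\varkappa$ are rational functions of $b$.}
\end{equation}

\subsection{Exponential Polynomials}
Let $\E_r$ be the set of analytic functions on an interval which satisfy a
non-trivial homogeneous linear differential equation of order at most $r$ with
constant coefficients. These are exponential polynomials, and so extend to entire
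functions of exponential type. Analytic functions with vanishing Wronskian are
linearly dependent. Hence
\begin{equation}\label{han}
f\in\E_r\iff\det\big(f^{(i+j)}\big)_{0\le i,j\le r}\equiv0 .
\end{equation}
It follows that an analytic function which is a $C^\infty$ limit of members of
$\E_r$ lies in $\E_r$. Since $\E_r+\E_r\subset\E_{2r}$, the derivative of an
analytic family in $\E_r$ with respect to a parameter lies in $\E_{2r}$. Affine
changes of variable and multiplication by exponentials preserve $\E_r$.

Along a solution of (\ref{first}) with real strengths, we attach to a particle
$x$ a \emph{clock} $\tau$ and a positive function $\Phi$ by
\[
\dot\tau=W(x),\qquad\dot\Phi=-s\Phi .
\]

\begin{prop}[Three tests for integrability]\label{test}
Under $(\ast)_N$ there is an $r$ with the following property. For every particle
$x$ in every solution of {\rm(\ref{first})} with at most $N-1$ particles, the
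following functions of $\tau$ lie in $\E_r$:
\begin{itemize}
\item[\rm(A)] $\Phi$;
\item[\rm(B)] $(\Phi W)^{-1}\sum_j\eta_j\gamma_j$, for each solution of the
adjoint equations $\dot\eta_j=-\sum_i\eta_i\,\partial_ju_i$;
\item[\rm(C)] $W'(x)/W(x)$, provided that $c$ is constant and $x$ is the
rightmost particle.
\end{itemize}
\end{prop}
\begin{pf}
Particles of strength zero do not affect the others. We may add them, with
$\eta_j=0$, so that there are exactly $N-1$ particles.

Let $\mathbf z=\sum_{e\ge0}\mathbf z_eb^{-e}$ be one of $\rho$, $(\chi_j)$,
$\varkappa$. The recursion for the $\mathbf z_e$ divides only by $W$. So they are
polynomials in $m$ with coefficients analytic on the whole chamber. By
(\ref{rat}) they satisfy a linear recurrence over $\mathcal M$. Thus, for some
$r$, the $r+1$ shifted sequences $(\mathbf z_{e+i})_{e\ge0}$, $0\le i\le r$, are
linearly dependent over $\mathcal M$. Their maximal minors vanish identically, so
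they are dependent at every position and for all strengths. We take one $r$ for
all choices of $k$ and $\mathbf z$.

Along a solution, (\ref{eA}) reads $(\partial_\tau-b)(\Phi\rho)=-\frac12\Phi$.
Hence
\[
\Phi\rho=\tfrac12\sum_{e\ge0}b^{-e-1}\partial_\tau^e\Phi ,
\]
and (A) follows from (\ref{han}). If $f$ is the function in (B), then (\ref{eB})
gives $(\partial_\tau+b)(\Phi^{-1}\sum_j\eta_j\chi_j)=bf$. Hence
$\Phi^{-1}\sum_j\eta_j\chi_j=\sum_{e\ge0}(-b)^{-e}\partial_\tau^ef$, and (B)
follows in the same way. In case (C), all $\gamma_j$ vanish and $u$ is constant
to the right of $x$. Then $\chi=0$, $s=0$ and $\varsigma=bW'$. Equation
(\ref{eC}) becomes $(\partial_\tau+b)\varkappa=\frac12bW'/W$, which gives (C).
\end{pf}

\section{The $H^1$ Puckons on the Sphere and in the Plane}\label{S5}
A single particle of strength $1$ has $\dot x=ac$ and $s=ac'$. We may therefore
take $\tau=\log(a/c)$ and $\Phi=1/c$. Test (A) shows that, for any $N\ge2$,
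\begin{equation}\label{one}
\text{$(\ast)_N$ implies that $1/c$ is an exponential polynomial in $\log(a/c)$.}
\end{equation}

\begin{thm}[Non-integrability of the rotating $H^1$ Puckons]\label{H1thm}
Let $\Gamma$ be one of the Green's functions {\rm(\ref{sph})} on the sphere, or
the Green's function {\rm(\ref{pl})} in the plane. For every $N\ge2$, the
$N$-Puckon system is non-integrable for almost every $M$.
\end{thm}
\begin{pf}
For (\ref{sph}) we have $\tau=2x/\beta$ up to an additive constant. Then $1/c$ is
a multiple of $e^{\tau/2}/\cosh(\beta\tau/2)$, which is not entire.

For (\ref{pl}), the asymptotics of the Bessel functions give
$\tau=2r-\log\pi+o(1)$ and $1/c\sim C\tau^{3/2}e^{\tau/2}$ as $r\to\infty$, with
$C>0$. A non-zero exponential polynomial $f$ satisfies
$0<\limsup_{\tau\to\infty}|f|\,\tau^{-j}e^{-\sigma\tau}<\infty$ for some real
$\sigma$ and some \emph{integer} $j$. So (\ref{one}) fails in both cases.
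\end{pf}

\section{Generalising to Other Green's Functions}\label{S6}
\subsection{The Case of Constant $W$}
\begin{prop}\label{const}
If $W$ is constant and $(\ast)_N$ holds for some $N\ge3$, then $\Gamma$ is of
type {\rm I}.
\end{prop}
\begin{pf}
Scale so that $W=1$. Then $\tau=t$, $a''=qa$ and $c''=qc$. Take a particle $y$ of
strength $1$ and a particle $x<y$ of strength $0$, so that
\[
\dot x=a(x)c(y),\qquad\dot y=a(y)c(y).
\]
The quantity $z=\int_x^y\dd x'/a(x')$ is conserved. Fix the motion $y(t)$ and
regard $x$ as a function of $(t,z)$; then $\partial_zx=-a(x)$.

For the particle $x$ we may take $\Phi=1/a(x)$. The adjoint equations have the
solution $\eta_x=0$, $\eta_y=1/(a(y)c(y))$, and $\gamma_y=a'(x)c(y)$. By tests
(A) and (B), the functions
\[
\Phi(t,z)=\frac1{a(x)},\qquad f(t,z)=\frac{a(x)a'(x)}{a(y)}
\]
lie in $\E_r$. So does $E(t)=1/a(y)=\lim_{z\to0}\Phi$. By Cramer's rule, there is
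an interval of $z$ on which the differential equations of least order for $\Phi$
and $f$ have coefficients analytic in $z$. There $\Phi$ and $f$ are entire in $t$
and jointly continuous in $(t,z)$.

We have $E\,\partial_z(1/\Phi)=-f$. Fixing $z_0$ in the interval and integrating,
we find that
\[
E(t)\Big(\frac1{\Phi(t,z)}-\frac1{\Phi(t,z_0)}\Big)=-\int_{z_0}^zf(t,z')\,\dd z'
\]
is entire in $t$. Every zero of $\Phi(\cdot,z)$ therefore belongs to the fixed
discrete set of zeros of $E\,\Phi(\cdot,z_0)$. By Rouch\'e's theorem, the
multiplicity at each point of this set is independent of $z$. By Hadamard's
factorisation theorem, $\Phi(t,z)/\Phi(t,z_0)$ is then the exponential of an
affine function of $t$. Consequently
\[
\partial_z\partial_t\log\Phi=q(x)a(x)^2c(y)
\]
is independent of $t$.

Suppose that $q\not\equiv0$. Differentiating in $t$ gives
\[
a(x)\frac{(qa^2)'(x)}{(qa^2)(x)}=-\frac{a(y)c'(y)}{c(y)}
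\]
on an open set of $(x,y)$. Both sides are then constant, so $-ac'=\kappa_1c$ for
a constant $\kappa_1$. By reflection, $a'c=\kappa_2a$ for a constant $\kappa_2$.
Adding gives $1=W=\kappa_1c+\kappa_2a$, and applying $L$ gives $q=0$. This
contradiction shows that $a''=c''=0$.
\end{pf}

\begin{cor}[MCH2 peakons]\label{mch}
For $\Gamma=\frac12e^{-|x-y|}$ the system is integrable for every $M$ when
$N\le2$. It is non-integrable for almost every $M$ when $N\ge3$.
\end{cor}
\begin{pf}
For $N=2$ the second integral is $p_1+p_2$. For $N\ge3$ apply Proposition
\ref{const}, since $W=1$ and $\Gamma$ is not of type I.
\end{pf}

\subsection{Two Particles with Different Clocks}
A tight pair at $y$ disturbs a distant particle $x$ at a rate set by the clock of
$y$. Proposition \ref{test} requires the response to be an exponential polynomial
in the clock of $x$. The next lemma shows that the two clocks must then agree.

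\begin{lem}[Two clocks]\label{clock}
Let $h(x,\Phi)$ be analytic. Suppose that $h$ lies in $\E_r$, as a function of
the clock of $x$, along all solutions of {\rm(\ref{first})} consisting of $x$ and
two further particles on one given side of it. If
\[
Z=h_x\,\Gamma_y(x,y)-\Phi h_\Phi\,\Gamma_{xy}(x,y)
\]
does not vanish identically for $y$ on that side, then $W$ is constant.
\end{lem}
\begin{pf}
Place the two further particles at $y$ and $y+\epsilon$, with strengths $m'-B$
and $B$. At $\epsilon=0$ we have a solution with two particles $x,y$, which does
not depend on $B$. Let $\delta$ denote the derivative with respect to the initial
value of $\epsilon$, taken at $0$. As in (\ref{exp}),
\[
\delta\epsilon=\ell(t)\,e^{BS(t)},\qquad S(t)=\int_0^tW(y)\,\dd t',
\]
where $\ell>0$ is independent of $B$. The variations of $(x,y,\log\Phi,\tau)$
vanish at $t=0$. They solve a linear system whose coefficients are independent of
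$B$ and whose forcing term is $B\,\delta\epsilon\;\mathbf f$, with
\[
\mathbf f=\big(\Gamma_y(x,y),\ a(y)c'(y),\ -\Gamma_{xy}(x,y),\ 0\big).
\]
In Duhamel's formula, take $B(S(t)-S(t'))$ as the variable of integration. As
$B\to+\infty$, the variations multiplied by $e^{-BS}$ tend to
$\ell\,\mathbf f/W(y)$. The convergence holds with all derivatives, locally
uniformly for $t>0$. The variation of $h$ at fixed $\tau$ is therefore
\[
\delta h-h_\tau\,\delta\tau=e^{BS}\big(\ell Z/W(y)+o(1)\big)
\]
in the same sense, and it belongs to $\E_{2r}$.

Regard $S$ as a function of $\tau$, and take a point $\tau_0$ with $t>0$ and
$Z\ne0$. Substitute $\tau=\tau_0+\sigma/\sqrt B$ and multiply by
$\exp(-BS(\tau_0)-\sqrt B\,S_\tau(\tau_0)\sigma)$. Letting $B\to\infty$, we find
that $\exp(\frac12S_{\tau\tau}(\tau_0)\sigma^2)$ lies in $\E_{2r}$. Hence
$S_{\tau\tau}(\tau_0)=0$. Since $S_\tau=W(y)/W(x)$, this means that
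\[
\frac{W'(x)}{W(x)}\,\dot x=\frac{W'(y)}{W(y)}\,\dot y
\]
wherever $Z\ne0$, whatever the strengths of $x$ and $y$. As $\Gamma$ is positive
definite, these strengths produce every pair $(\dot x,\dot y)$. So $W'$ vanishes
on an open set, and hence everywhere.
\end{pf}

\subsection{Completion of the Classification}
\begin{pf}[Proof of Theorem \ref{main}]
Propositions \ref{PII} and \ref{PI} prove the first assertion. For the second,
suppose that $(\ast)_N$ holds for some $N\ge4$. Then Proposition \ref{test}
applies to solutions with three particles. If $W$ is constant, Proposition
\ref{const} shows that $\Gamma$ is of type I. So assume that $W$ is not constant.

By test (A), we may apply Lemma \ref{clock} to $h=\Phi$ with $y>x$. Then
$Z=-\Phi\,a'(x)c'(y)$ must vanish identically, so $a$ or $c$ is constant. After a
reflection we may assume that $c=1$, and then $W=a'$.

By test (C), we may now apply Lemma \ref{clock} to $h=W'/W$ with $y<x$. Then
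$Z=h'(x)\,a'(y)$ must vanish identically. Since $a'>0$, the function $W'/W$ is a
constant $\nu$, which is non-zero. Thus $a=C_0+C_1e^{\nu x}$, and $\Gamma$ is of
type II.
\end{pf}

\begin{cor}[The $H^1$ norm on any surface of revolution]\label{all}
On an analytic surface of revolution, let $\Gamma$ be an admissible Green's
function of the norm $\int(\alpha^{-2}|u|^2+|\nabla u|^2)$, with
$0<\alpha<\infty$. For every $N\ge4$, the $N$-Puckon system is non-integrable for
almost every $M$.
\end{cor}
\begin{pf}
For types I and II, $\log W$ is affine and $q=0$. By (\ref{H1}) the first
condition gives $\mathcal K=0$, and the second then gives $\alpha^{-2}=0$, which
is excluded.
\end{pf}

This includes the rotationally, horolationally and translationally invariant
diffeons on the hyperbolic plane considered in \cite{HMS}.

\section{Conclusions}
We have answered the integrability question of \cite{HMS,HPS} and classified its
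solutions among admissible Green's functions. The results are as follows.
\begin{itemize}
\item Rotating Puckons are integrable for every $N$ and every $M$ precisely for
the Green's functions of types I and II. Type II contains examples on the whole
sphere and on the whole plane.
\item For every other admissible Green's function and almost all angular momenta,
four or more Puckons have no complete set of polynomial integrals. This covers
the $H^1$ norm on every analytic surface of revolution with separated boundary
conditions.
\item For the Green's functions simulated in \cite{HMS,HPS}, two rotating Puckons
already fail to be integrable. For MCH2 the threshold is three.
\end{itemize}
Our results leave several questions open.
\begin{itemize}
\item Corollary \ref{mch} shows that the bound $N\ge4$ in Theorem \ref{main}
cannot be lowered to $N\ge2$. We do not know whether it can be lowered to
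$N\ge3$ when $W$ is not constant.
\item We have not treated operators of higher order, non-separated boundary
conditions, or integrals which are not polynomial in the momenta.
\item We have not determined the exceptional null set of angular momenta. For the
$H^1$ norm on the unit sphere it contains $M=0$, by Remark \ref{irr}.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BPV} M. Bauer, S. C. Preston and J. Valletta, Liouville comparison
theory for blowup of Euler-Arnold equations, arXiv:2306.09748.
\bibitem{BKM} A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev, Research problems
on relations of integrable systems, Liouville foliations, and Nijenhuis geometry,
arXiv:2611.39065.
\bibitem{CF} F. Calogero and J.-P. Fran\c{c}oise, A completely integrable
Hamiltonian system, {\it J. Math. Phys.} {\bf 37} (1996).
\bibitem{CH} R. Camassa and D. D. Holm, An integrable shallow water equation with
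peaked solitons, {\it Phys. Rev. Lett.} {\bf 71} (1993).
\bibitem{GD} I. M. Gelfand and L. A. Dikii, Asymptotic behaviour of the resolvent
of Sturm-Liouville equations and the algebra of the Korteweg-de Vries equations,
{\it Russian Math. Surveys} {\bf 30} (1975).
\bibitem{GL} A. R. Gover and T. Leistner, Invariant prolongation of the Killing
tensor equation, arXiv:1802.05866.
\bibitem{HM} D. D. Holm and J. E. Marsden, Momentum maps and measure-valued
solutions (peakons, filaments, and sheets) for the EPDiff equation, in {\it The
Breadth of Symplectic and Poisson Geometry}, Birkh\"auser, 2005.
\bibitem{HMS} D. D. Holm, J. Munn and S. N. Stechmann, Reduced singular solutions
of EPDiff equations on manifolds with symmetry, arXiv:nlin/0402044.
\bibitem{HOT} D. D. Holm, L. \'O N\'araigh and C. Tronci, Singular solutions of a
modified two-component Camassa-Holm equation, arXiv:0809.2538.
\bibitem{HPS} D. D. Holm, V. Putkaradze and S. N. Stechmann, Rotating concentric
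circular peakons, arXiv:nlin/0312012.
\bibitem{KBM} E. G. Kalnins, S. Benenti and W. Miller, Integrability, St\"ackel
spaces, and rational potentials, {\it J. Math. Phys.} {\bf 38} (1997).
\bibitem{KLMP} B. Khesin, J. Lenells, G. Misio{\l}ek and S. C. Preston, Geometry
of diffeomorphism groups, complete integrability and geometric statistics,
{\it Geom. Funct. Anal.} {\bf 23} (2013).
\bibitem{Le} J. Lenells, The Hunter-Saxton equation describes the geodesic flow
on a sphere, {\it J. Geom. Phys.} {\bf 57} (2007).
\bibitem{MR} J. J. Morales-Ruiz and J.-P. Ramis, Galoisian obstructions to
integrability of Hamiltonian systems, {\it Methods Appl. Anal.} {\bf 8} (2001).
\bibitem{Wo} S. Wojciechowski, Integrable one-particle potentials related to the
Neumann system and the Jacobi problem of geodesic motion on an ellipsoid,
{\it Phys. Lett. A} {\bf 107} (1985).
\bibitem{Wolf} T. Wolf, Structural equations for Killing tensors of arbitrary
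rank, {\it Comput. Phys. Commun.} {\bf 115} (1998).
\bibitem{Zi} S. L. Ziglin, Branching of solutions and nonexistence of first
integrals in Hamiltonian mechanics I, {\it Funct. Anal. Appl.} {\bf 16} (1982).
\bibitem{Zu} N. T. Zung, Convergence versus integrability in Birkhoff normal
form, arXiv:math/0104279.
\end{thebibliography}
\end{document}
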